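\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\scrD{{\mathcal D}}
\def\scrL{{\mathcal L}}
\def\scrM{{\mathcal M}}
\def\scrN{{\mathcal N}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\Op{\operatorname{Op}}
\def\HS{\mathrm{HS}}

\title[Complete Momentum Localisation of Bloch Eigenmodes]{Complete Momentum Localisation of Bloch Eigenmodes for Periodic Point Scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a 3-dimensional crystal of point scatterers and its Floquet-Bloch modes at a fixed quasimomentum $k$. For the cubic crystal and Diophantine $k$, Griffin showed that along a subsequence of density at least $1-\epsilon$ a positive proportion of the momentum distribution localises. We remove the Diophantine condition and prove that all of the mass localises, so that the limiting momentum distributions are purely atomic. This follows from a bound valid for any lattice, any number $r$ of scatterers per cell and all but countably many $k$: on average, an eigenfunction has mass at most $24r/K$ outside $K$ unperturbed eigenspaces. The order $1/K$ is optimal. For the cubic crystal with $(1,k)$ rationally independent we also prove equidistribution in position space for the whole sequence of eigenfunctions.
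\end{abstract}

\maketitle

\section{Introduction}
A point scatterer deflects only a null set of classical trajectories, but it couples every plane wave to every other. It is therefore not clear whether its high energy eigenfunctions should localise in momentum, as for an integrable system, or spread over phase space, as for an ergodic one. The question has been studied since \v{S}eba \cite{Seba} placed such a scatterer in a rectangular billiard. We consider it for a periodic array of scatterers in $\RR^3$, a standard model of a crystal \cite{AGHH}. Floquet-Bloch theory reduces this model to a family of operators on a torus, indexed by the quasimomentum $k$.

Most earlier work concerns a single scatterer and $k=0$. In two dimensions Rudnick and Uebersch\"ar \cite{RU} proved that almost all new eigenfunctions equidistribute in position. Kurlberg and Uebersch\"ar proved equidistribution in phase space on the square torus \cite{KU1} and momentum localisation on Diophantine rectangular tori \cite{KU2}. Keating, Marklof and Winn \cite{KMW} had earlier found localised eigenfunctions under a hypothesis on level spacings. On the cubic torus Yesha \cite{Y1,Y2} showed that all new eigenfunctions equidistribute in position and almost all in phase space. Sparse localised sequences on arithmetic tori are constructed in \cite{KR,KLR}. For several scatterers, Yesha \cite{Y3} obtained position equidistribution for two points on the square torus, and Verdasco \cite{Ver} proved on general manifolds that quantum limits are invariant under the geodesic flow, under a non-focality condition.

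The closest result to ours is that of Griffin \cite{Gr}, who treats one scatterer per cell of the cubic lattice, with the components of $(1,k)$ linearly independent over $\QQ$. He proves position equidistribution along a subsequence of density one. If $k$ is also Diophantine of type $\kappa<2$, he proves that along a subsequence of density at least $1-\epsilon$ each limiting momentum distribution has a positive proportion of its mass on finitely many points. Both \cite{KU2} and \cite{Gr} deduce localisation from a pair correlation theorem for the unperturbed spectrum, and this is the source of their Diophantine conditions.

In this paper we show that localisation needs no information about level spacings. We use instead the orthogonality of the eigenfunctions and the finite rank of the perturbation. This removes the Diophantine condition, captures the whole mass with an optimal tail bound, and allows any lattice and any finite number of scatterers per cell. We also remove the exceptional set from Griffin's position space theorem, by comparing lattice point counts in spherical shells and in planar annuli.

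\section{Setup}
Let $\Gamma\subset\RR^3$ be a lattice and let $\TT^3=\RR^3/\Gamma$, with Haar probability measure $dx$. Put $\scrL=\{\xi:\langle\xi,\gamma\rangle\in2\pi\ZZ\text{ for all }\gamma\in\Gamma\}$, and write $\hat f(\xi)=\int f(x)\e^{-\ii\langle\xi,x\rangle}dx$ for $\xi\in\scrL$. For $k\in\RR^3$ the operator $-\Delta_k=-(\nabla+\ii k)^2$ has eigenfunctions $\e^{\ii\langle\xi,x\rangle}$ and eigenvalues
\[
n_\xi=|\xi+k|^2,\qquad\xi\in\scrL.
\]
We call the distinct eigenvalues \emph{levels}. We write $\scrN$ for the set of levels and $N(T)$ for the number of levels not exceeding $T$. The \emph{shell} of a level $n$ is $\{\xi\in\scrL:n_\xi=n\}$. For $T\geq1$ the elementary count $\#\{\xi:n_\xi\leq T\}=c_\scrL T^{3/2}+O(T)$ gives
\begin{equation}\label{window}
N(T+1)\leq N(T)+O(T).
\end{equation}
Our results use one of two conditions on $k$.
\begin{itemize}
\item[(B)] There is a number $b$ such that every shell has at most $b$ points.
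\item[(P)] Every shell is contained in an affine plane.
\end{itemize}

\begin{lem}\label{shells}
\textup{(i)} For any $\scrL$, condition \textup{(P)} holds for all but countably many $k$, and \textup{(B)} holds with $b=2$ for all $k$ outside a countable union of lines.

\textup{(ii)} Let $\scrL=\ZZ^3$ and let $d$ be the dimension of the $\QQ$-span of $1,k_1,k_2,k_3$. Then \textup{(P)} holds if $d\geq2$. Condition \textup{(B)} holds with $b=2$ if $d=3$, and with $b=1$ if $d=4$.

\textup{(iii)} Either condition implies $N(T)\gg T^{7/6}$ for large $T$.
\end{lem}
\begin{proof}
Four non-coplanar lattice points are equidistant from exactly one point, and the set of points equidistant from three distinct lattice points is a line or is empty. This gives (i).

If $\scrL=\ZZ^3$ and $n_\xi=n_\eta$, then $2\langle k,\xi-\eta\rangle\in\ZZ$. The space $\{\zeta\in\QQ^3:\langle k,\zeta\rangle\in\QQ\}$ has dimension $4-d$. Each shell therefore lies in the intersection of a sphere with an affine subspace of dimension $4-d$, which gives (ii).

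For (iii) it suffices to show that shells of levels $n\leq T$ have $O(T^{1/3})$ points. This is clear under (B). Under (P) we use Jarn\'ik's argument \cite{Ja}. A shell lies on a circle of radius $\rho\leq T^{1/2}$. Three of its points on an arc of length $\ell$ span a nondegenerate lattice triangle, whose area is $\gg_\scrL1$ and at most $\ell^3/(4\rho)$. Hence $\ell\gg\rho^{1/3}$, and the shell has $O(1+\rho^{2/3})$ points.
\end{proof}

Fix distinct points $x_1,\dots,x_r\in\TT^3$. The restriction of $-\Delta_k$ to
\[
\scrD_0=\{f\in H^2(\TT^3):f(x_1)=\dots=f(x_r)=0\}
\]
is symmetric with deficiency indices $(r,r)$. Let $H$ be any one of its self-adjoint extensions. Since the indices are finite, $H$ is bounded below and has compact resolvent. Eigenfunctions of $-\Delta_k$ which lie in $\scrD_0$ are also eigenfunctions of $H$, and are called \emph{old}. In their orthogonal complement we choose an orthonormal basis of \emph{new} eigenfunctions,
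\[
Hg_j=\lambda_jg_j,\qquad\lambda_1\leq\lambda_2\leq\cdots.
\]
Implied constants may depend on $\scrL$, $k$ and $H$ unless we say otherwise.

\begin{lem}\label{basic}
There are complex numbers $\beta_{s,j}$ such that
\begin{equation}\label{displacement}
(n_\xi-\lambda_j)\,\hat g_j(\xi)=\sum_{s=1}^r\e^{-\ii\langle\xi,x_s\rangle}\beta_{s,j}\qquad(\xi\in\scrL,\ j\geq1).
\end{equation}
Moreover $N(\lambda_J)\leq J+r$. In particular $\lambda_J\ll J^{6/7}$ under \textup{(B)} or \textup{(P)}.
\end{lem}
\begin{proof}
The functional $f\mapsto\langle(-\Delta_k-\lambda_j)f,g_j\rangle$ on $H^2(\TT^3)$ vanishes on $\scrD_0$. It is therefore a linear combination of the evaluations at $x_1,\dots,x_r$. Taking $f=\e^{\ii\langle\xi,x\rangle}$ and conjugating gives \eqref{displacement}.

For each level $n$, the eigenfunction $\sum_{n_\xi=n}\e^{\ii\langle\xi,x-x_1\rangle}$ of $-\Delta_k$ is orthogonal to all old eigenfunctions. The span of these functions with $n\leq T$ meets $\scrD_0$ in a space of dimension at least $N(T)-r$, on which $\langle Hf,f\rangle\leq T\|f\|^2$. By the min-max principle, $N(T)-r\leq J-1$ whenever $T<\lambda_J$. Thus $N(\lambda_J)\leq J+r$. The last claim follows from Lemma \ref{shells}.
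\end{proof}

By the \emph{cubic model} we mean the setting of \cite{Gr}: $\scrL=\ZZ^3$, $r=1$, $H\neq-\Delta_k$, and the components of $(1,k)$ are linearly independent over $\QQ$. Here all levels are simple and there are no old eigenfunctions. We recall from \cite[Section 2]{Gr} that the $\lambda_j$ are the solutions of
\begin{equation}\label{secular}
F(\lambda):=\sum_{n\in\scrN}\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big)=c_H,
\end{equation}
where the real constant $c_H$ parametrises the extension. There is one solution below the lowest level and one between any two consecutive levels. Up to a phase, $g_j=G_{\lambda_j}/\|G_{\lambda_j}\|$, where
\[
G_\lambda(x)=\sum_{\xi\in\ZZ^3}\frac{\e^{\ii\langle\xi,x-x_1\rangle}}{n_\xi-\lambda},\qquad\|G_\lambda\|^2=F'(\lambda).
\]

\section{Statement of Results}
We quantise as in \cite{Y2,Gr}. Write $\overline v=v/|v|$, and let $\overline0$ be any fixed unit vector. For a symbol $a\in C^\infty(\TT^3\times S^2)$ put
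\[
(\Op(a)f)(x)=\sum_{\xi\in\scrL}\e^{\ii\langle\xi,x\rangle}a(x,\overline{\xi+k})\hat f(\xi).
\]
A \emph{quantum limit} is a limit of the functionals $a\mapsto\langle\Op(a)g_j,g_j\rangle$ along a subsequence.

\begin{defn}
For a unit vector $f\in L^2(\TT^3)$ and an integer $K\geq1$, the mass of $f$ outside its $K$ heaviest shells is
\[
\tau_K(f)=\inf_{S\subset\scrN,\ \#S\leq K}\ \sum_{\xi:\,n_\xi\notin S}|\hat f(\xi)|^2.
\]
\end{defn}

Our first theorem, proved in Section 5, extends \cite[Theorem 3.1]{Gr} from a density one subsequence to all eigenfunctions.

\begin{thm}\label{position}
In the cubic model, for every $a\in C^\infty(\TT^3)$,
\[
\lim_{j\to\infty}\langle ag_j,g_j\rangle=\int_{\TT^3}a(x)\,dx.
\]
If $a$ is a trigonometric polynomial, the error is $O_{a,k}(\lambda_j^{-1/110})$ for $\lambda_j\geq1$, uniformly in $H$. Every quantum limit has the form $dx\otimes\mu$ with $\mu$ a probability measure on $S^2$.
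\end{thm}

The main theorem, proved in Section 6, strengthens \cite[Theorem 3.2]{Gr}.

\begin{thm}\label{main}
Let $\scrL$, $x_1,\dots,x_r$ and $H$ be arbitrary, and let $k$ satisfy \textup{(B)} or \textup{(P)}. Then, uniformly in $K\geq1$,
\begin{equation}\label{tail}
\frac1J\sum_{j\leq J}\tau_K(g_j)\leq\frac{24r}K+O(J^{-1/7}).
\end{equation}
Furthermore, for each $\epsilon\in(0,1)$ there is a set $M_\epsilon\subset\NN$ of lower density at least $1-\epsilon$ with the following property. Every infinite subset of $M_\epsilon$ contains a subsequence along which
\begin{equation}\label{limit}
\langle\Op(a)g_j,g_j\rangle\to\int_{\TT^3\times S^2}a(x,\omega)\,dx\,d\mu(\omega)
\end{equation}
for all symbols $a$, where $\mu$ is a probability measure. For every such $\mu$ and every $K\geq1$ there is a set $\Omega_K\subset S^2$ with
\begin{equation}\label{limittail}
\mu(S^2\setminus\Omega_K)\leq\frac{80r\,(\log_22K)^2}{\epsilon K}.
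\end{equation}
Under \textup{(B)} the set $\Omega_K$ has at most $bK$ points, so $\mu$ is purely atomic. Under \textup{(P)} it lies in a union of $K$ circles, so $\mu$ is carried by countably many circles.
\end{thm}

By \eqref{tail}, if $K_j\to\infty$, however slowly, then $\tau_{K_j}(g_j)\to0$ along a subsequence of density one. For the cubic lattice, Lemma \ref{shells} gives the following.

\begin{cor}
Let $\scrL=\ZZ^3$, with any finite number of scatterers per cell. If $k\notin\QQ^3$, then every quantum limit along $M_\epsilon$ is uniform in position and singular in momentum. If three of the numbers $1,k_1,k_2,k_3$ are linearly independent over $\QQ$, then every such limit is purely atomic in momentum.
\end{cor}

Some restriction on $k$ is necessary, since the conclusion fails for $k=0$ and $r=1$ by \cite{Y2}. We do not claim that $M_\epsilon$ can be replaced by a set of density one. Also, the use of orthogonality requires $H$ to be fixed, so Theorem \ref{main} does not cover couplings that vary with the energy.

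Finally, the order $1/K$ in \eqref{tail} is attained under Griffin's hypotheses. Recall that $k$ is \emph{Diophantine of type $\kappa$} if $\max_i|k_i-p_i/q|\gg q^{-\kappa}$ for all $p\in\ZZ^3$ and $q\in\NN$.

\begin{thm}\label{sharp}
In the cubic model, let $k$ be Diophantine of type $\kappa<2$. There is $c>0$ such that for all $K\geq1$,
\[
\frac cK\leq\liminf_{J\to\infty}\frac1J\sum_{j\leq J}\tau_K(g_j)\leq\limsup_{J\to\infty}\frac1J\sum_{j\leq J}\tau_K(g_j)\leq\frac{24}K.
\]
\end{thm}

This differs from the Diophantine two-dimensional case, where at fixed coupling almost all new eigenfunctions concentrate on a single shell \cite{KU2}.

\section{Truncation}
We truncate the Fourier series of $g_1,\dots,g_J$ simultaneously and bound the total mass that is lost. For $E,E'\subset\RR$ put
\[
\scrM(E,E')=\sum_{\xi:\,n_\xi\in E}\ \sum_{j\leq J:\,\lambda_j\in E'}|\hat g_j(\xi)|^2.
\]
For a compact interval $I$, let $qI$ be the compact interval with the same centre and $q$ times the length.

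By \eqref{displacement}, the matrix $(\hat g_j(\xi))$ has displacement rank at most $r$. Separated blocks of such matrices are known to have rapidly decaying singular values; see Beckermann and Townsend \cite{BT}. We need only the following simple form of this principle.

\begin{lem}\label{block}
For every compact interval $I$ of positive length and every $q>1$, both $\scrM(I,\RR\setminus qI)$ and $\scrM(\RR\setminus qI,I)$ are at most $r/(1-q^{-2})$.
\end{lem}
\begin{proof}
Let $U=(\hat g_j(\xi))$ be the submatrix in question, with rows indexed by $\xi$ and columns by $j$. We must bound the square of its Hilbert-Schmidt norm, which is finite because $j\leq J$. Since the $g_j$ are orthonormal, $U$ has operator norm at most $1$.

Let $c$ be the centre of $I$, and let $A$ and $B$ be the diagonal matrices with entries $n_\xi-c$ and $\lambda_j-c$. By \eqref{displacement}, the matrix $Z=AU-UB$, defined entrywise, has rank at most $r$. In the two cases we write respectively
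\[
U=AUB^{-1}-ZB^{-1},\qquad U=A^{-1}UB+A^{-1}Z.
\]
Either way $U=U'+Z'$, where $\|U'\|_\HS\leq q^{-1}\|U\|_\HS$ and $Z'$ has rank at most $r$. The columns of $Z'=U-U'$ are square summable. If $P$ is the orthogonal projection onto their span, then
\[
\|U\|_\HS^2=\|PU\|_\HS^2+\|(1-P)U'\|_\HS^2\leq r+q^{-2}\|U\|_\HS^2.\qedhere
\]
\end{proof}

The bound does not depend on the number of levels or eigenvalues in $I$. We next show that a small number of such blocks covers all but $K$ levels for each eigenfunction, however the levels cluster. The construction is in the spirit of the well-separated pair decomposition of Callahan and Kosaraju \cite{CK}.

\begin{prop}\label{sparse}
For all $X>0$, $J\geq1$ and $K\geq5$ there are sets $S_1,\dots,S_J\subset\scrN$, each with at most $K$ elements, such that
\[
\sum_{j\leq J}\ \sum_{\substack{\xi:\,n_\xi\leq X\\ n_\xi\notin S_j}}|\hat g_j(\xi)|^2\leq\frac{24r\,N(X)}K+3r.
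\]
\end{prop}
\begin{proof}
Let $h=\lfloor K/5\rfloor\geq K/9$ and $p=\lceil N(X)/h\rceil$. Cover the levels up to $X$ by disjoint compact intervals $C_1,\dots,C_p$ of positive length, each containing at most $h$ levels.

Fix $j$, and call $C_i$ \emph{near} if $\lambda_j\in2C_i$. If no interval is near, put $S_j=\emptyset$. Otherwise let $C$ be a shortest near interval, and let $S_j$ consist of the levels in those near intervals which meet $4C$. These intervals are disjoint and at least as long as $C$, while $4C$ extends only $\frac32|C|$ beyond each end of $C$. Besides $C$ itself, at most two of them lie on each side of $C$. Hence $\#S_j\leq5h\leq K$.

Suppose that $n\in C_i$ is a level outside $S_j$. If $C_i$ is not near, then $(n,\lambda_j)\in C_i\times(\RR\setminus2C_i)$. If $C_i$ is near, then it misses $4C$, so $(n,\lambda_j)\in(\RR\setminus4C)\times2C$. By Lemma \ref{block} with $q=2$, the sum to be estimated is at most
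\[
\sum_{i=1}^p\Big(\scrM(C_i,\RR\setminus2C_i)+\scrM(\RR\setminus4C_i,2C_i)\Big)\leq\frac{8rp}3\leq\frac{24r\,N(X)}K+3r.\qedhere
\]
\end{proof}

We also need a truncation to an energy window of fixed width. Put
\[
\eta_j=\sum_{\xi:\,|n_\xi-\lambda_j|>1}|\hat g_j(\xi)|^2.
\]

\begin{cor}\label{unit}
For $T\geq1$ we have $\sum_{\lambda_j\leq T}\eta_j\ll T$.
\end{cor}
\begin{proof}
Cover $[\lambda_1,T]$ by $O(T)$ intervals $I$ of length $1/2$. If $\lambda_j\in I$ and $|n_\xi-\lambda_j|>1$, then $n_\xi\notin2I$. By Lemma \ref{block}, each $I$ contributes at most $4r/3$.
\end{proof}

\section{Equidistribution in Position Space}
For a unit vector $f$ and $\zeta\in\scrL\setminus\{0\}$ define
\[
\mu_f=\sum_\xi|\hat f(\xi)|^2\,\delta_{\overline{\xi+k}},\qquad Q_\zeta(f)=\sum_\xi|\hat f(\xi)\hat f(\xi+\zeta)|\leq1.
\]
Thus $\mu_f$ is a probability measure on $S^2$. Write a symbol as $a(x,\omega)=\sum_\zeta a_\zeta(\omega)\e^{\ii\langle\zeta,x\rangle}$, where $\sum_\zeta\|a_\zeta\|_\infty<\infty$. Expanding the inner product gives
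\begin{equation}\label{reduction}
\Big|\langle\Op(a)f,f\rangle-\int a\,dx\,d\mu_f\Big|\leq\sum_{\zeta\neq0}\|a_\zeta\|_\infty\,Q_\zeta(f).
\end{equation}
As in \cite{RU}, the task is therefore to show that each $Q_\zeta$ is small. In general we do this on average.

\begin{prop}\label{mixed}
Assume \textup{(B)} or \textup{(P)}. There is a set $M\subset\NN$ of density one along which $Q_\zeta(g_j)\to0$ for every $\zeta\neq0$.
\end{prop}
\begin{proof}
Let $T=\lambda_J$ be large and put
\[
Y=\{\xi\in\scrL:n_\xi\leq T+1,\ |n_{\xi+\zeta}-n_\xi|\leq2\}.
\]
This set lies in the intersection of a ball of radius $O(T^{1/2})$ with a slab of bounded width, so $\#Y\ll_\zeta T$. If $\xi\notin Y$ and $j\leq J$, then one of $n_\xi$, $n_{\xi+\zeta}$ is at distance more than $1$ from $\lambda_j$. By Cauchy-Schwarz,
\[
Q_\zeta(g_j)\leq\Big(\sum_{\xi\in Y}|\hat g_j(\xi)|^2\Big)^{1/2}+2\eta_j^{1/2}.
\]
Bessel's inequality gives $\sum_j|\hat g_j(\xi)|^2\leq1$ for each $\xi$. With Corollary \ref{unit} and Lemma \ref{basic} we obtain
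\[
\sum_{j\leq J}Q_\zeta(g_j)^2\ll_\zeta T\ll J^{6/7}.
\]
By dominated convergence, the Ces\`aro means of the nonnegative sequence $\sum_{\zeta\neq0}2^{-|\zeta|}Q_\zeta(g_j)$ tend to zero. Hence this sequence tends to zero along a set of density one.
\end{proof}

For the rest of this section we work in the cubic model, where we can bound each eigenfunction separately.

\begin{prop}\label{individual}
Let $\zeta\in\ZZ^3\setminus\{0\}$. For all real $\lambda\geq1$ with $\lambda\notin\scrN$,
\[
Q_\zeta(G_\lambda/\|G_\lambda\|)\ll_{k,\zeta}\lambda^{-1/110}.
\]
\end{prop}

The proof compares a lower bound in three dimensions with an upper bound in two.

\begin{lem}\label{lower}
For every $\epsilon>0$ and all large $\lambda\notin\scrN$ we have $\|G_\lambda\|^2\gg_\epsilon\lambda^{1/3-\epsilon}$.
\end{lem}
\begin{proof}
We may assume that $\epsilon$ is small. Proposition \ref{sphere} gives $N(T)=\frac43\pi T^{3/2}+O(T^{2/3+\epsilon/2})$. So for $L=\lambda^{1/6+\epsilon}$ there are $\gg L\lambda^{1/2}$ levels within distance $L$ of $\lambda$. Each contributes at least $L^{-2}$ to $\|G_\lambda\|^2$.
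\end{proof}

\begin{thm}[Huxley \cite{Hu}]\label{huxley}
Let $D\subset\RR^2$ be the region bounded by an ellipse. For $R\geq1$, uniformly in $v\in\RR^2$,
\[
\#\big(\ZZ^2\cap(RD+v)\big)=\operatorname{area}(D)R^2+O_{D,\epsilon}(R^{131/208+\epsilon}).
\]
\end{thm}

Any exponent smaller than $2/3$ would give Proposition \ref{individual} with some power saving.

\begin{lem}\label{upper}
Let $\theta=0.315$ and $\zeta\in\ZZ^3\setminus\{0\}$. For large $\lambda$,
\[
\sum_{\xi\in\ZZ^3}\frac1{(1+|\langle\xi,\zeta\rangle|+|n_\xi-\lambda|)^2}\ll_{k,\zeta}\lambda^\theta.
\]
\end{lem}
\begin{proof}
The terms with $n_\xi>2\lambda$ contribute $O(1)$. The remaining $\xi$ lie in the sets $\Pi_m=\{\xi\in\ZZ^3:\langle\xi,\zeta\rangle=m\}$ with $|m|\ll\lambda^{1/2}$. Each nonempty $\Pi_m$ is a translate of the rank two lattice $\Pi_0$. In its plane, the condition $n_\xi\leq X$ defines a disc of squared radius $X-h_m$, where $h_m=(m+\langle k,\zeta\rangle)^2/|\zeta|^2$, or the empty set if $X<h_m$. Choose a basis of $\Pi_0$ and apply Theorem \ref{huxley}. Since $\theta>131/416$, we get
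\[
\#\{\xi\in\Pi_m:n_\xi\leq X\}=c_\zeta\max(X-h_m,0)+O(\lambda^\theta),
\]
uniformly in $m$ and in $X\leq2\lambda$. Thus $O(h+\lambda^\theta)$ of the remaining $\xi\in\Pi_m$ satisfy $|n_\xi-\lambda|\leq h$. Summing over $h=2^i(1+|m|)$, $i\geq0$, shows that $\Pi_m$ contributes
\[
\ll\frac1{1+|m|}+\frac{\lambda^\theta}{(1+|m|)^2}.
\]
The sum over $m$ is $O(\log\lambda+\lambda^\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{individual}]
We may assume that $\lambda$ is large. As observed in \cite[Lemma 5.1]{Gr}, the difference
\[
n_{\xi+\zeta}-n_\xi=2\langle\xi,\zeta\rangle+2\langle k,\zeta\rangle+|\zeta|^2
\]
stays away from zero, because $2\langle k,\zeta\rangle\notin\ZZ$. Its modulus is therefore $\gg1+|\langle\xi,\zeta\rangle|$. Put $u_\xi=|n_\xi-\lambda|^{-1}$ and $v_\xi=\min(u_\xi,u_{\xi+\zeta})$. Then $v_\xi^{-1}$ is at least $|n_\xi-\lambda|$ and at least $\frac12|n_{\xi+\zeta}-n_\xi|$. Lemma \ref{upper} gives $\sum v_\xi^2\ll\lambda^\theta$. Since $u_\xi u_{\xi+\zeta}\leq(u_\xi+u_{\xi+\zeta})v_\xi$, Cauchy-Schwarz and Lemma \ref{lower} yield
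\[
Q_\zeta(G_\lambda/\|G_\lambda\|)\leq\frac{2(\sum v_\xi^2)^{1/2}}{\|G_\lambda\|}\ll\lambda^{(\theta-1/3+\epsilon)/2}.
\]
Finally, $(1/3-\theta)/2=11/1200>1/110$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{position}]
By Proposition \ref{individual} and dominated convergence, the right side of \eqref{reduction} with $f=g_j$ tends to zero as $j\to\infty$. It is $O(\lambda_j^{-1/110})$ if only finitely many $a_\zeta$ are nonzero. For $a=a(x)$ this proves the first two claims. The third follows from the weak compactness of the set of probability measures on $S^2$.
\end{proof}

\section{Localisation in Momentum Space}
We return to the general setting. By \eqref{reduction} and Proposition \ref{mixed}, it remains to study the measures $\mu_{g_j}$. We first prove \eqref{tail}, and then choose a single set of indices on which the tails are small for all $K$ at once.

\begin{proof}[Proof of Theorem \ref{main}]
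The bound \eqref{tail} is trivial if $K<5$ or if $J$ is bounded. Otherwise put $T=\lambda_J$ and apply Proposition \ref{sparse} with $X=T+1$. For $j\leq J$, the mass of $g_j$ on levels above $T+1$ is at most $\eta_j$. By Corollary \ref{unit}, \eqref{window} and Lemma \ref{basic},
\[
\sum_{j\leq J}\tau_K(g_j)\leq\frac{24r\,N(T+1)}K+O(T)\leq\frac{24rJ}K+O(J^{6/7}).
\]
This is \eqref{tail}. Now define
\[
\Psi(j)=\sum_{s\geq0,\ 2^s\leq j^{1/8}}\frac{2^s}{(s+1)^2}\,\tau_{2^s}(g_j).
\]
Since $\frac67+\frac18<1$ and $4\pi^2<40$, for all large $J$ we have
\[
\sum_{j\leq J}\Psi(j)\leq4\pi^2rJ+O(J^{6/7+1/8})\leq40rJ.
\]
With $M$ as in Proposition \ref{mixed}, put
\[
M_\epsilon=\{j\in M:\Psi(j)\leq40r/\epsilon\}.
\]
By Markov's inequality this set has lower density at least $1-\epsilon$. Let $j\in M_\epsilon$ with $j\geq K^8$, and choose $s$ with $2^s\leq K<2^{s+1}$. Then
\begin{equation}\label{pointwise}
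\tau_K(g_j)\leq\tau_{2^s}(g_j)\leq\frac{40r(s+1)^2}{\epsilon\,2^s}<\frac{80r(\log_22K)^2}{\epsilon K}=:t_K.
\end{equation}

Every infinite subset of $M_\epsilon$ contains a subsequence along which $\mu_{g_j}$ converges weakly to a probability measure $\mu$. By \eqref{reduction} and Proposition \ref{mixed}, this convergence is equivalent to \eqref{limit}.

Fix $K$. By \eqref{pointwise}, for large $j$ in the subsequence there are $K$ shells whose directions $\overline{\xi+k}$ form a finite set $\Omega_{K,j}$ with $\mu_{g_j}(\Omega_{K,j})\geq1-t_K$. Pass to a further subsequence along which $\Omega_{K,j}$ converges in the Hausdorff metric to a compact set $\Omega_K$. Every closed $\delta$-neighbourhood of $\Omega_K$ eventually contains $\Omega_{K,j}$, and so has $\mu$-measure at least $1-t_K$. Letting $\delta\to0$ gives \eqref{limittail}.

Under (B) each $\Omega_{K,j}$ has at most $bK$ points. Under (P) it lies in a union of $K$ planes meeting $S^2$. By compactness both properties pass to $\Omega_K$. Since $t_K\to0$, the measure $\mu$ is carried by $\bigcup_K\Omega_K$.
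\end{proof}

Level spacings enter only in the lower bound of Theorem \ref{sharp}. We use Marklof's pair correlation theorem, in the form in which it is applied in \cite[Lemma 6.2]{Gr}.

\begin{thm}[Marklof \cite{Ma}]\label{marklof}
Let $\scrL=\ZZ^3$, let $k$ be Diophantine of type $\kappa<2$, and let the components of $(1,k)$ be linearly independent over $\QQ$. For fixed $D>0$, as $T\to\infty$,
\[
\#\{(n,m)\in(\scrN\cap[T/2,T])^2:0<\sqrt T\,|n-m|\leq D\}\sim3\pi^2DT^{3/2}.
\]
\end{thm}

We also use Boole's identity \cite{Bo}: for distinct real $a_1,\dots,a_p$ and $s>0$, the set $\{y\in\RR:|\sum_i(a_i-y)^{-1}|>s\}$ has Lebesgue measure $2p/s$.

\begin{lem}\label{smallnorm}
Under the hypotheses of Theorem \ref{sharp}, for large $T$ there are at least $T^{3/2}$ eigenvalues $\lambda_j\in[T/2,T]$ with $\|G_{\lambda_j}\|^2\ll T$.
\end{lem}
\begin{proof}
The number of gaps between consecutive levels in $[T/2,T]$ is asymptotic to $\frac43\pi(1-2^{-3/2})T^{3/2}>2.7\,T^{3/2}$. Take $D=1/100$. By Theorem \ref{marklof}, at least $2T^{3/2}$ of these gaps are longer than $D/\sqrt T$. Let $Y$ be the union of the middle thirds of these long gaps.

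Put $F_0(y)=\sum_{n\in\scrN,\,n\leq2T}(n-y)^{-1}$. The bound $N(X)\ll X^{3/2}$ shows that on $Y$
\[
F=F_0+O(T^{1/2}),\qquad F'=F_0'+O(T^{-1/2}).
\]
Points of $Y$ are at distance at least $D/(3\sqrt T)$ from all levels, so
\[
\int_YF_0'(y)\,dy\leq\frac{6\sqrt T}D\,N(2T)\ll T^2.
\]
By Markov's inequality and Boole's identity, the set of $y\in Y$ with $F_0'(y)>tT$ or $|F_0(y)|>t\sqrt T$ has measure $O(T/t)$. It can contain only $O(T^{3/2}/t)$ of the middle thirds. Fixing $t$ large, we find at least $T^{3/2}$ gaps containing a point $y$ with $F'(y)\ll T$ and $|F(y)|\ll\sqrt T$.

Let $\lambda$ be the solution of \eqref{secular} in such a gap. No level lies between $y$ and $\lambda$, so the numbers $(n-\lambda)^{-1}-(n-y)^{-1}$, $n\in\scrN$, all have the same sign. Bounding their $\ell^2$ norm by their $\ell^1$ norm gives
\[
\|G_\lambda\|\leq\|G_y\|+\|G_\lambda-G_y\|\leq F'(y)^{1/2}+|c_H-F(y)|\ll\sqrt T.\qedhere
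\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound is \eqref{tail}. For the lower bound, list the levels as $m_1<m_2<\cdots$. Fix $K$, let $J$ be large and put $T=\lambda_J$, so that $J\ll T^{3/2}$. Then
\[
\sum_{m_i\leq T}(m_{i+2K}-m_i)\leq2K\,m_{N(T)+2K}\leq4KT.
\]
Hence $m_{i+2K}-m_i>8K/\sqrt T$ for at most $\frac12T^{3/2}$ of these $i$. So at least $\frac12T^{3/2}$ of the eigenvalues in Lemma \ref{smallnorm} have $2K$ levels within distance $8K/\sqrt T$. Each of these levels carries mass at least
\[
\frac T{64K^2\|G_{\lambda_j}\|^2}\gg\frac1{K^2}
\]
in $g_j$, with a constant independent of $K$. Any set of at most $K$ levels omits at least $K$ of them. Thus $\tau_K(g_j)\gg1/K$ for at least $\frac12T^{3/2}$ indices $j\leq J$.
\end{proof}

\appendix
\section{}
We prove the lattice point estimate used in Lemma \ref{lower}. The exponent $3/2$ from the appendix of \cite{Gr} is too weak for that purpose. For spheres centred at the origin the exponent $4/3$ is due to Chen \cite{Ch} and Vinogradov \cite{Vi}, and bounds like Lemma \ref{expsum} appear in the work of Chamizo and Iwaniec \cite{CI}. We include a proof because we need an arbitrary centre. Write $e(t)=\e^{2\pi\ii t}$.

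\begin{prop}\label{sphere}
For $R\geq1$, uniformly in $k\in\RR^3$,
\[
S(R):=\#\{\xi\in\ZZ^3:|\xi+k|\leq R\}=\tfrac43\pi R^3+O_\epsilon(R^{4/3+\epsilon}).
\]
\end{prop}

\begin{lem}\label{expsum}
Let $w$ be smooth and supported in $[1/2,2]$, let $R$ be large, and let $R^{1/3}\leq M\leq R^{3/4}$. Then
\[
E(M):=\sum_{m\in\ZZ^3}w\Big(\frac{|m|^2}{M^2}\Big)e(\langle k,m\rangle+R|m|)\ll R^\epsilon\big(M^{5/2}+R^{3/8}M^{15/8}\big).
\]
The constant depends only on $\epsilon$ and on bounds for finitely many derivatives of $w$.
\end{lem}
\begin{proof}
By orthogonality $E(M)=\int_0^1\vartheta_1\vartheta_2\vartheta_3P\,d\alpha$, where
\[
\vartheta_i(\alpha)=\sum_{|l|\leq2M}e(\alpha l^2+k_il),\qquad P(\alpha)=\sum_{n\geq1}w(n/M^2)\,e(R\sqrt n-\alpha n).
\]
The integral of $|\vartheta_i|^4$ is at most the number of solutions of $l_1^2+l_2^2=l_3^2+l_4^2$ in integers of modulus at most $2M$. This is $O(M^{2+\epsilon})$ by the divisor bound. H\"older's inequality therefore removes $k$ from the problem:
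\begin{equation}\label{holder}
E(M)\ll M^{3/2+\epsilon}\|P\|_4.
\end{equation}

Put $V=R/M$, so that $R^{1/4}\leq V\leq M^2$. Poisson summation gives
\[
P(\alpha)=M^2\sum_{\nu\in\ZZ}I\Big(\frac{\nu+\alpha}V\Big),\qquad I(s)=\int w(t)\,e\big(RM(\sqrt t-st)\big)\,dt.
\]
For $s\notin[1/4,1]$, two integrations by parts give $I(s)\ll(RM(1+|s|))^{-2}$. For $s\in[1/4,1]$, stationary phase at $t=1/(4s^2)$ gives
\[
I(s)=(RM)^{-1/2}W(s)\,e\Big(\frac{RM}{4s}\Big)+O\big((RM)^{-3/2}\big).
\]
Here $W(s)$ is a constant multiple of $s^{-3/2}w(1/(4s^2))$, and we extend it by zero outside $[2^{-3/2},2^{-1/2}]$. Since $M^2V=RM$, summing over $\nu$ gives, for $0\leq\alpha\leq1$,
\begin{equation}\label{dual}
P(\alpha)=MV^{-1/2}P^*(\alpha)+O(1),
\end{equation}
where
\[
P^*(\alpha)=\sum_{V/4\leq\nu\leq V}W\Big(\frac{\nu+\alpha}V\Big)e\Big(\frac{R^2}{4(\nu+\alpha)}\Big).
\]

Expand $\|P^*\|_4^4$ as a sum over $\nu_1,\dots,\nu_4$. Put $u_i=(\nu_i+\alpha)/V\in[1/4,2]$ and $\sigma_p=u_1^{-p}+u_2^{-p}-u_3^{-p}-u_4^{-p}$. Each term is the integral over $[0,1]$ of $e(\Phi(\alpha))$ against an amplitude whose size and total variation are $O(1)$, where
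\[
\Phi=\frac{R^2}{4V}\sigma_1,\qquad\Phi'=-\frac{M^2}4\sigma_2,\qquad\Phi''=\frac{M^2}{2V}\sigma_3.
\]
These are rational functions of $\alpha$ of bounded degree. So $[0,1]$ splits into $O(1)$ intervals on which $\Phi'$ is monotone and $|\Phi'|$ stays on one side of any given threshold. On these intervals we may apply van der Corput's first and second derivative tests.

Fix $\nu_1,\nu_2,\nu_3$, and let $\nu^*$ be a value of $\nu_4$ minimising $|\sigma_2|$ at $\alpha=0$. The quantity $\sigma_2$ increases with $\nu_4$ in steps $\asymp1/V$, and varies by $O(1/V)$ as $\alpha$ runs over $[0,1]$. Hence there is an absolute constant $C$ such that $|\Phi'|\gg M^2|\nu_4-\nu^*|/V$ on $[0,1]$ whenever $|\nu_4-\nu^*|>C$. By the first derivative test, all such quadruples together contribute $O(V^4M^{-2}\log V)$.

There remain $O(1)$ values of $\nu_4$ for each triple. Put $a=\nu_1-\nu_3$ and $b=\nu_2-\nu_3$. The triples with $ab=0$ contribute $O(V^2)$. For the others we use
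\begin{equation}\label{curvature}
|\sigma_2|+|\sigma_3|\gg|ab|/V^2.
\end{equation}
To prove this, put $y_i=u_i^{-2}$ and fix $h\in C^2(\RR)$ with $h(y)=y^{3/2}$ on $[1/4,16]$ and $h''\gg1$ everywhere. Since $y_1+y_2-y_3=y_4+\sigma_2$,
\begin{align*}
-\sigma_3+O(|\sigma_2|)&=h(y_1+y_2-y_3)-h(y_1)-h(y_2)+h(y_3)\\
&=\int_0^{y_1-y_3}\!\!\int_0^{y_2-y_3}h''(y_3+s+t)\,ds\,dt.
\end{align*}
The last expression has modulus $\gg|y_1-y_3||y_2-y_3|\gg|ab|/V^2$, as required.

Let $X=M^2|ab|/V^3$. By \eqref{curvature}, at each $\alpha$ either $|\Phi'|\gg X$ or $|\Phi''|\gg X$. The integral is therefore $\ll\min(1,X^{-1}+X^{-1/2})\ll X^{-1/2}$. Summing over $\nu_3$, $a$ and $b$ gives $O(V^{7/2}/M)$. As $V\leq M^2$, we have shown that
\[
\|P^*\|_4^4\ll V^2+V^{7/2}M^{-1}\log R.
\]
By \eqref{dual} we get $\|P\|_4\ll M+(RM)^{3/8}\log R$, and \eqref{holder} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
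We may assume that $R$ is large and $\epsilon<1/12$. Let $\psi\geq0$ be smooth, radial, supported in the unit ball and of integral one. Put $\psi_\delta(x)=\delta^{-3}\psi(x/\delta)$ and $\hat\psi(y)=\int\psi(x)e(-\langle x,y\rangle)\,dx$. Let $\chi_R$ be the indicator function of $\{|x|\leq R\}$, and put $S_\delta(R)=\sum_\xi(\chi_R*\psi_\delta)(\xi+k)$. Then
\[
S_\delta(R-\delta)\leq S(R)\leq S_\delta(R+\delta).
\]
It therefore suffices to prove the stated estimate for $S_\delta(R)$ when $\delta\asymp R^{-2/3}$. By Poisson summation,
\[
S_\delta(R)-\tfrac43\pi R^3=\sum_{m\neq0}e(\langle k,m\rangle)\hat\psi(\delta m)\Big(\frac{\sin2\pi R|m|}{2\pi^2|m|^3}-\frac{R\cos2\pi R|m|}{\pi|m|^2}\Big).
\]
The sine terms contribute $O(\log R)$. Split the cosine terms by a smooth dyadic partition of unity in $|m|^2$. The piece with $|m|\asymp M$ equals $RM^{-2}\operatorname{Re}E(M)$, for a real weight $w$ whose derivatives are bounded uniformly in $M$ and $\delta$.

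The pieces with $M>R^{2/3+\epsilon}$ contribute $O(1)$ in total, by the rapid decay of $\hat\psi$. Those with $M<R^{1/3}$ contribute $O(R^{4/3})$, by the trivial bound $E(M)\ll M^3$. By Lemma \ref{expsum}, each of the remaining $O(\log R)$ pieces is
\[
\ll R^{1+\epsilon}\big(M^{1/2}+R^{3/8}M^{-1/8}\big)\ll R^{4/3+2\epsilon}.
\]
Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\end{document}
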